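\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\newtheorem{rems}[theor]{Remarks}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\FR}{\mathfrak R}
\newcommand{\FS}{\mathfrak S}
\newcommand{\bM}{\mathbf M}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\ol}{\overline}
\newcommand{\tp}{\mathsf t}
\DeclareMathOperator{\Sp}{Sp}
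\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finiteness of equilibria in the Gaussian core model]{Critical points of theta sums and finiteness of equilibria in the Gaussian core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension and at every density, the Gaussian core model has only finitely many periodic equilibria with a given number of particles per cell, and that their number is bounded independently of the density. In particular the theta function has finitely many critical lattices. This is the analogue for energy of the finiteness theorems of Voronoi and Ash for sphere packings. The proof combines the o-minimality of Riemann's theta function with a monodromy argument which rules out curves of critical points. It follows that the ground states of a given period form finitely many analytic branches as the density varies.
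\end{abstract}

\maketitle

\section{Introduction.}

\subsection{The Gaussian core model}
An \emph{$m$-periodic configuration} in $\RR^n$ consists of a lattice $L\subset\RR^n$ and of $m$ points $p_1,\dots,p_m\in\RR^n/L$, not necessarily distinct. Its density is $\rho=m/\mathrm{vol}(\RR^n/L)$. Its energy for a pair potential $f$ is
\[
E_f=\frac1m\sum_{j,k=1}^m\ \sum_{v\in L}f\bigl(|v+p_j-p_k|^2\bigr)-f(0).
\]
We call $f$ a \emph{Gaussian potential of length $\ell$} if
\[
f(r)=\sum_{l=1}^{\ell}c_l\,e^{-\pi\alpha_l r},\qquad c_l>0,\quad \alpha_l>0 .
\]
An \emph{equilibrium} is a critical point of $E_f$ among the $m$-periodic configurations of the same density, both the lattice and the points being allowed to move.

The case $\ell=1$ is Stillinger's Gaussian core model \cite{St}. It is the basic case of energy minimization in Euclidean space: every completely monotonic potential is a superposition of Gaussians, and the limit $\rho\to0$ is the sphere packing problem. For $m=\ell=1$ the equilibria are the critical points of the theta function $L\mapsto\sum_{v\in L}e^{-\pi\alpha|v|^2}$ on the space of lattices of given covolume.

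\subsection{Finiteness of equilibria}
The theory of lattice packings rests on a finiteness theorem. Voronoi \cite{Vo} showed that in each dimension there are finitely many locally densest lattices up to similarity. Ash \cite{Ash} proved the same for all the critical points of the packing density, the eutactic lattices. Does such a theorem hold for the Gaussian energy?

For $n=2$, Montgomery's analysis \cite{Mo} shows that the only critical lattices of the theta function are the square and the hexagonal one. In higher dimensions the known results concern particular configurations. The best lattices were recently determined for $n=3$ by Luo and Wei \cite{LW}, and the best configurations are known for $n=8$ and $24$ \cite{CKMRV}. Spherical designs provide many equilibria, among them local minima, saddle points and local maxima \cite{SS}, \cite{CS}, \cite{HMTVZ}. Simulations also reveal equilibria whose shape changes with the density \cite{CKS}. But as far as I know, in no dimension $n\geq3$ has the set of critical lattices been shown to be finite at every density. Voronoi's method does not apply: it relies on the finitely many shortest vectors, whereas the equilibrium equations are transcendental and involve the whole configuration.

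Our first result settles the question, for lattices and for periodic configurations.

\begin{theor}\label{finiteness}
For all $n,m,\ell\geq1$ there is an integer $C=C(n,m,\ell)$ such that the following holds for every Gaussian potential $f$ of length $\ell$.
\begin{itemize}
\item[(1)] For every $\rho>0$ there are at most $C$ isometry classes of $m$-periodic equilibria of density $\rho$ in $\RR^n$.
\item[(2)] For every lattice $L\subset\RR^n$, the function $E_f$ has at most $C$ critical points on $(\RR^n/L)^m$ up to simultaneous translation.
\item[(3)] For every pressure $\beta>0$, the enthalpy $E_f+\beta/\rho$ has at most $C$ isometry classes of critical points among the $m$-periodic configurations of arbitrary density.
\end{itemize}
\end{theor}

\begin{rems}\leavevmode
\begin{itemize}
\item[(1)] For $m\geq2$ the corresponding statement for packings is false in general. The fluid diamond packings in dimension $9$ give a continuum of locally densest $2$-periodic packings, see \cite{Sch}. By Theorem \ref{finiteness}, no such family of equilibria exists at any positive density.
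\item[(2)] Equilibria can be degenerate: the signature of the Hessian at the face-centered cubic lattice changes with the density \cite{Be}. No genericity assumption is made on $\rho$ or $f$.
\item[(3)] The proof gives no explicit value of $C$. It does not apply to infinite superpositions of Gaussians, such as the Epstein zeta function.
\end{itemize}
\end{rems}

\subsection{Critical points of theta sums}
We shall see that the energy is definable in the o-minimal structure $\RR_{\mathrm{an},\exp}$, uniformly in the parameters. This bounds the number of connected components of the set of equilibria. The difficulty is to prove that these components are points. For a real polynomial $q$ of degree $2$ in $n$ variables with positive definite quadratic part, put
\[
\Theta(q)=\sum_{v\in\ZZ^n}e^{-\pi q(v)} .
\]

\begin{theor}\label{isolated}
Let $\bM$ be a smooth quasi-projective variety over $\RR$ and $M\subset\bM(\RR)$ an open subset. Let $\varphi$ be a regular function on $\bM$. Let $q_1,\dots,q_N$ be polynomials of degree $2$ in $n$ variables whose coefficients are regular functions on $\bM$, with positive definite quadratic parts at each point of $M$. Let $c_1,\dots,c_N>0$ and
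\[
E=\varphi+\sum_{k=1}^N c_k\,\Theta(q_k):M\longrightarrow\RR .
\]
Then $q_1,\dots,q_N$ are constant along every real analytic arc of critical points of $E$. In particular, if $(q_1,\dots,q_N)$ is injective on $M$, all the critical points of $E$ are isolated.
\end{theor}

The closest earlier result concerns finite sums of Gaussians. Wang \cite{Wa} used Ax's transcendence theorem for the exponential \cite{Ax} to exclude critical arcs for Gaussian mixtures with a common covariance. Okuno \cite{Ok} and Am\'endola--Rodriguez \cite{AR} extended this to all finite mixtures. That setting corresponds to the case of Theorem \ref{isolated} where only the constant terms of the $q_k$ vary. When the other coefficients vary, infinitely many exponentials are involved and Ax's theorem no longer applies.

We use instead the modularity of $\Theta$ under the Jacobi group. A critical arc lifts to an algebraic variety uniformized by an open subset of a power of this group. Its Zariski closure determines a Lie algebra $\Fh$, as in the proof of the Ax--Schanuel theorem by Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Since the arc is critical, each element of $\Fh$ gives a linear relation between the positive numbers $\Theta(q_k)$. If the monodromy is non-trivial, Hodge theory produces an element of $\Fh$ for which this relation is non-zero and has non-negative coefficients, which is absurd.

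Here is another consequence. For a single heat kernel on a two-dimensional torus, the critical points have been classified by Chen, Long and Zhang \cite{CLZ}.

\begin{cor}\label{heat}
Let $K_t$ be the heat kernel of a flat torus $\RR^n/L$. For all $c_j>0$, $t_j>0$ and $p_j\in\RR^n/L$, the function $\sum_{j=1}^m c_jK_{t_j}(\cdot,p_j)$ has finitely many critical points. Their number is bounded in terms of $n$ and $m$ only.
\end{cor}

\subsection{Ground states}
An \emph{$m$-periodic ground state} is a minimizer of $E_f$ among the $m$-periodic configurations of the same density. The simulations of Cohn, Kumar and Sch\"urmann \cite{CKS} in dimensions up to $8$ found a few families of putative ground states, separated by a few transitions. For a fixed period this picture holds in all dimensions.

\begin{theor}\label{phases}
Fix $n$, $m$ and a Gaussian potential $f$. There is a subdivision $0=\rho_0<\rho_1<\dots<\rho_s=\infty$ with the following properties.
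\begin{itemize}
\item[(1)] On each interval $(\rho_i,\rho_{i+1})$ the $m$-periodic ground states are, up to isometry, exactly the values of finitely many real analytic functions of $\rho$. In particular the minimal energy is real analytic on this interval.
\item[(2)] Each of these branches over $(0,\rho_1)$, rescaled to density $1$, converges as $\rho\to0$ to a densest $m$-periodic sphere packing.
\end{itemize}
\end{theor}

\section{Definability of theta sums}

\subsection{Reminders on o-minimality}
The word ``definable'' always refers to $\RR_{\mathrm{an},\exp}$. Complex algebraic varieties carry their natural semi-algebraic structure. Derivatives of definable functions on open sets are definable. We use the following facts.
\begin{itemize}
\item[(O1)] If all the members of a definable family of sets are discrete, they are finite and of bounded cardinality \cite[Ch.~3]{vdD}.
\item[(O2)] Every definable set has a finite decomposition into real analytic cells \cite{vdDM}. A bounded definable function on an interval has limits at the endpoints.
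\item[(O3)] A closed complex analytic subset of a complex algebraic variety is algebraic as soon as it is definable \cite[Cor.~4.5]{PS1}.
\end{itemize}
Applying (O3) to graphs shows that a definable holomorphic map between smooth varieties is algebraic.

\subsection{The Jacobi group}\label{jacobi}
We write $A[b]=b^{\tp}Ab$. Let $\HH_n$ be the Siegel upper half-space and $\cX=\HH_n\times\CC^n$. Let $\hat\cX=\cX\times\CC$ be the set of symmetric matrices
\[
T=\begin{pmatrix}\tau&z\\ z^{\tp}&\sigma\end{pmatrix},\qquad \bx=(\tau,z)\in\cX,\quad\sigma\in\CC .
\]
Put
\[
\theta(\tau,z)=\sum_{v\in\ZZ^n}e^{\pi i\tau[v]+2\pi i v^{\tp}z},\qquad \vartheta(T)=e^{\pi i\sigma}\theta(\tau,z).
\]
If $B$ is the real symmetric matrix such that $q(v)=B[(v,1)]$, then $\Theta(q)=\vartheta(iB)$.

Endow $V=\CC^{n+1}\times\CC^{n+1}$ with the symplectic form $\psi((a,b),(a',b'))=a^{\tp}b'-b^{\tp}a'$. Let $\be=(e_{n+1},0)$, so that $\psi(\be,(a,b))=b_{n+1}$. The \emph{Jacobi group} $G$ is the stabilizer of $\be$ in $\Sp_{2n+2}(\CC)$, and $\Fg$ is its Lie algebra. An element $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ acts birationally on symmetric matrices, with a factor of automorphy $j$:
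\[
g\cdot T=(AT+B)(CT+D)^{-1},\qquad j(g,T)=\det(CT+D).
\]
It sends the Lagrangian $\Lambda_T=\{(Tb,b):b\in\CC^{n+1}\}$ to $\Lambda_{g\cdot T}$. For every symmetric $T$ the matrix $u(T)=\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$ belongs to $G$. Let $\varepsilon=e_{n+1}e_{n+1}^{\tp}$. The subgroup $Z=u(\CC\varepsilon)$ is central and acts by translation of $\sigma$. The quotient $G'=G/Z\simeq\Sp_{2n}(\CC)\ltimes\CC^{2n}$ acts faithfully on $V/\CC\be$. The real group $G(\RR)$ acts holomorphically on $\hat\cX$, and induces the usual action of $G'(\RR)$ on $\cX$.

Let $\Gamma\subset G(\RR)$ be the discrete group generated by the principal congruence subgroup $\Gamma(4)$ of $\Sp_{2n}(\ZZ)$, the integral points of the unipotent radical of $G$, and $u(\varepsilon/4)$. Then $\Gamma\cap Z=u(\frac14\ZZ\varepsilon)$. The transformation law of $\theta$ \cite[II.1 and II.5]{Mu} gives
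\begin{equation}\label{modular}
\vartheta(\gamma\cdot T)^8=j(\gamma,T)^4\,\vartheta(T)^8\qquad(\gamma\in\Gamma).
\end{equation}
The image $\Gamma'=\Gamma(4)\ltimes\ZZ^{2n}$ of $\Gamma$ in $G'$ is torsion-free and acts freely on $\cX$. The quotient $\cA=\Gamma'\backslash\cX$ is a smooth quasi-projective variety, the universal principally polarized abelian variety of level $4$. We denote by $\varpi:\cX\to\cA$ the projection.

\subsection{Siegel sets}
For $c>1$ let $\FR(c)$ be the cone of matrices $Y=D[U]$, where $U$ is upper triangular unipotent with entries $|U_{jk}|<c$ and $D=\mathrm{diag}(d_1,\dots,d_n)$ is positive with $d_j<c\,d_{j+1}$. By Hermite reduction, every lattice has a basis with Gram matrix in $\FR(2)$. Put
\begin{align*}
\FS(c)&=\{X+iY\in\HH_n:\ |X_{jk}|<c,\ Y\in\FR(c),\ d_1>1/c\},\\
\Sigma(c)&=\{(\tau,\tau\lambda+\mu):\ \tau\in\FS(c),\ \lambda,\mu\in(-c,c)^n\}.
\end{align*}
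A \emph{Siegel set} of $\cX$ is a finite union of $\Sp_{2n}(\ZZ)$-translates of some $\Sigma(c)$. It is open and semi-algebraic. Let $\Sigma_0$ be the set of points $(\tau,\tau\lambda+\mu)$ with $\tau$ in Siegel's fundamental domain and $\lambda,\mu\in[0,1)^n$. The group $\Sp_{2n}(\ZZ)$ acts linearly on the coordinates $(\lambda,\mu)$. Hence reduction theory \cite[\S3]{Kli} shows that some Siegel set surjects onto $\cA$, and that every Siegel set is covered by finitely many $G'(\ZZ)$-translates of $\Sigma_0$.

\begin{theor}[Peterzil--Starchenko {\cite[Theorems 1.1--1.3]{PS2}}]\label{PS}
The restrictions of $\theta$ and of $\varpi$ to $\Sigma_0$ are definable.
\end{theor}

The assertion on $\varpi$ comes from the definability of the theta functions with characteristics, which embed a finite cover of $\cA$ in projective space.

\begin{cor}\label{onSiegel}
The restrictions of $\varpi$ and of $|\theta|$ to any Siegel set are definable.
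\end{cor}

\begin{proof}
It suffices to treat a translate $\gamma\Sigma_0$ with $\gamma\in G'(\ZZ)$. The element $\gamma$ induces an algebraic automorphism of $\cA$, a change of level structure. This settles the case of $\varpi$. The function
\[
\|\theta\|(\tau,z)=(\det\Ima\tau)^{1/4}\,e^{-\pi(\Ima\tau)^{-1}[\Ima z]}\,|\theta(\tau,z)|
\]
differs from $|\theta|$ by a definable factor. It is invariant under translation of $z$ by periods, and $\|\theta\|\circ\gamma$ is the translate of $\|\theta\|$ by a half-period depending only on $\gamma$. So it is definable on $\gamma\Sigma_0$.
\end{proof}

\subsection{Definability at all densities}
The Gram matrices we need can have both very small and very large eigenvalues. The next lemma takes care of this. It is an explicit case of Orr's theorem on Siegel sets of subgroups \cite{Orr}.

\begin{lem}\label{reduction}
For every $c>1$ the set $i\FR(c)$ is covered by finitely many $\Sp_{2n}(\ZZ)$-translates of some $\FS(c')$.
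\end{lem}

\begin{proof}
Let $Y=D[U]\in\FR(c)$, so that $d_j<c^nd_k$ for $j\leq k$. Let $r$ be the largest index with $d_r<1$, or $r=0$ if there is none. Write $D=\mathrm{diag}(D_1,D_2)$ and $U=\left(\begin{smallmatrix}U_1&U_{12}\\0&U_2\end{smallmatrix}\right)$ in blocks of sizes $r$ and $n-r$. The partial inversion
\[
\begin{pmatrix}\tau_1&\tau_{12}\\ \tau_{21}&\tau_2\end{pmatrix}\longmapsto
\begin{pmatrix}-\tau_1^{-1}&\tau_1^{-1}\tau_{12}\\ \tau_{21}\tau_1^{-1}&\tau_2-\tau_{21}\tau_1^{-1}\tau_{12}\end{pmatrix}
\]
is induced by an element of $\Sp_{2n}(\ZZ)$. It sends $iY$ to $X'+iY'$, where the only non-zero blocks of $X'$ are $U_1^{-1}U_{12}$ and its transpose, and
\[
Y'=\mathrm{diag}(D_1^{-1},D_2)\bigl[\mathrm{diag}\bigl((U_1^{\tp})^{-1},U_2\bigr)\bigr].
\]
In particular $X'$ is bounded in terms of $c$.

Consider the lists $(d_r^{-1},\dots,d_1^{-1})$ and $(d_{r+1},\dots,d_n)$. In each of them every entry exceeds $c^{-n}$, and is within a factor $c^n$ of the maximum of the entries up to it. Merge the two lists according to these running maxima, keeping the order inside each list. After the corresponding permutation of the coordinates, the unipotent factor of $Y'$ is upper triangular with bounded entries, and each diagonal entry is less than $c^n$ times the next one. The result lies in $\FS(c')$ for some $c'$ depending only on $c$ and $n$. There are finitely many possibilities for $r$ and for the permutation.
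\end{proof}

\begin{prop}\label{definable}
For every $c>1$ the function $(Y,x)\mapsto\Theta(Y[\,\cdot+x])$ is definable on $\FR(c)\times(-c,c)^n$.
\end{prop}

\begin{proof}
This function is positive, and equals $e^{-\pi Y[x]}\,|\theta(iY,iYx)|$. By Lemma \ref{reduction} the points $(iY,iYx)$ all lie in one Siegel set. Apply Corollary \ref{onSiegel}.
\end{proof}

\section{The theta function on the Jacobi group}

\subsection{An algebraic quotient}
Let $Q\subset G$ be the stabilizer of $\Lambda_0$, defined by $B=0$. Every $g\in G$ with $\det D\neq0$ is uniquely of the form $u(T)r$ with $r\in Q$, and then $T=g\cdot0$. Define
\[
\Omega=\{u(T)r:\ T\in\hat\cX,\ \vartheta(T)\neq0,\ r\in Q\},\qquad
F(g)=j(g,0)^{-4}\,\vartheta(g\cdot0)^8 .
\]
By \eqref{modular}, the open set $\Omega\subset G$ is stable under left multiplication by $\Gamma$, and $F:\Omega\to\CC^*$ is $\Gamma$-invariant. Note that $F(u(T))=\vartheta(T)^8$. The left-invariant form $g^{-1}dg$ descends to a holomorphic $\Fg$-valued one-form $\kappa$ on $\Gamma\backslash\Omega$.

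\begin{prop}\label{algebraic}
The complex manifold $\Gamma\backslash\Omega$ has a structure of smooth quasi-projective variety for which the function $F$, the form $\kappa$, and the map to $\cA$ induced by $g\mapsto g\cdot0$ are algebraic. The orbits of $Z$ are closed subvarieties.
\end{prop}

This is a geometric form of the algebraic differential equations satisfied by theta functions; compare \cite{BZ} for theta constants. We deduce it from definability on Siegel sets and (O3), the technique applied to Hodge loci in \cite{Kl}, \cite{BKT}.

\begin{proof}
The zero set of $\theta$ descends to a closed analytic subset of $\cA$. It is definable by Corollary \ref{onSiegel}, so its complement $\cA^\circ$ is Zariski open. Let $\mathrm{Fr}\to\cA^\circ$ be the bundle of $2$-jets of local biholomorphisms $(\Sym_n(\CC)\times\CC^n,0)\to\cA^\circ$. It is a quasi-projective variety, and a principal bundle under the algebraic group $J$ of invertible $2$-jets fixing $0$.

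As $Z$ is central, $G$ acts birationally on the space $\Sym_n(\CC)\times\CC^n$ of pairs $(\tau,z)$. An element $r\in Q$ acts on symmetric matrices by $T\mapsto AT(1+KT)^{-1}A^{\tp}$, where
\[
r=\begin{pmatrix}A&0\\(A^{\tp})^{-1}K&(A^{\tp})^{-1}\end{pmatrix},\qquad
A=\begin{pmatrix}a&0\\ \lambda^{\tp}&1\end{pmatrix},\qquad
K=\begin{pmatrix}k&0\\0&0\end{pmatrix},\quad k=k^{\tp}.
\]
Near the origin this reads
\[
r\cdot(\tau,z)=\bigl(a(\tau-\tau k\tau)a^{\tp}+O(3),\ a(z+\tau\lambda)+O(2)\bigr).
\]
The $2$-jet of $r$ therefore determines $a$, $\lambda$ and $k$. So $Q$ is a closed algebraic subgroup of $J$.

Each $g\in\Omega$ defines the jet $j^2_0(\varpi\circ g)\in\mathrm{Fr}$, which depends only on $\Gamma Zg$. Let $S_0$ be the set of these jets. Let $O\subset\cX$ be an open set on which $\theta\neq0$ and $\varpi$ is injective. Over $\varpi(O)$, the section $\bx\mapsto j_0^2\bigl(\varpi(\bx+\cdot)\bigr)$ identifies the inclusion $S_0\subset\mathrm{Fr}$ with $O\times Q\subset O\times J$. Hence $S_0$ is a closed complex submanifold of $\mathrm{Fr}$.

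Choose a Siegel set surjecting onto $\cA$, and let $\Sigma$ be its open subset where $\theta\neq0$. Then $S_0$ is the image of the definable map
\[
\Sigma\times Q\longrightarrow\mathrm{Fr},\qquad(\bx,r)\longmapsto j_0^2\bigl(\varpi(\bx+\cdot)\bigr)\cdot r .
\]
By (O3), $S_0$ is a smooth algebraic subvariety of $\mathrm{Fr}$.

Over $\varpi(O)$ the manifold $\Gamma\backslash\Omega$ is $O\times(\CC/\frac14\ZZ)\times Q$, with coordinates $(\bx,\sigma,r)$, and
\begin{equation}\label{F}
F=e^{8\pi i\sigma}\,\theta(\bx)^8\,j(r,0)^{-4}.
\end{equation}
So the jet and $F$ define a biholomorphism $\Gamma\backslash\Omega\simeq S_0\times\CC^*$. We use it to define the algebraic structure. The $Z$-orbits are the fibers over $S_0$, and only the assertion on $\kappa$ remains to be proved.

The map $\Sigma\times Q\times\CC^*\to S_0\times\CC^*$ is a definable surjective local biholomorphism. By \eqref{F}, the pull-back of $\kappa$ in the coordinates $(\bx,r,F)$ is
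\[
r^{-1}\begin{pmatrix}0&dT\\0&0\end{pmatrix}r+r^{-1}dr,\qquad\text{where}\quad
8\pi i\,d\sigma=\frac{dF}F-8\,\frac{d\theta}\theta+4\,\frac{dj(r,0)}{j(r,0)} .
\]
The form $d\theta/\theta=2\,\partial\log|\theta|$ is definable on $\Sigma$ by Corollary \ref{onSiegel}. Hence $\kappa$ is definable, and it is algebraic by (O3).
\end{proof}

\subsection{A positivity property}\label{grading}
Fix $T\in\hat\cX$ with $\vartheta(T)\neq0$, lying over $\bx=(\tau,z)$. Define a linear form $\chi_T$ on $\Fg$ by
\[
\chi_T(a)=\frac18\,\frac{d}{d\epsilon}\Big|_{\epsilon=0}\log F\bigl(e^{\epsilon a}u(T)\bigr).
\]

The subspace $P=\Lambda_T\cap\be^\perp$ has dimension $n$ and depends only on $\bx$. For $p=(Tb,b)\in P$, with $b=(b',0)$, one has $-i\psi(p,\bar p)=2\,b'^{\tp}(\Ima\tau)\ol{b'}$. So $|p|^2:=-i\psi(p,\bar p)$ is a positive definite Hermitian form on $P$. It follows that
\[
\be^\perp=P\oplus\ol P\oplus\CC\be,\qquad V=P\oplus\ol P\oplus R,
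\]
where $R=(P\oplus\ol P)^\perp$ is a plane defined over $\RR$ and containing $\be$. Since $P\subset\Lambda_T\subset P^\perp=P\oplus R$, we also have $\Lambda_T=P\oplus(\Lambda_T\cap R)$. For $|\zeta|=1$, let $k_\bx(\zeta)\in G(\RR)$ act by $\zeta$ on $P$, by $\zeta^{-1}$ on $\ol P$, and trivially on $R$.

We identify $\Fg$ with $\Sym^2(\be^\perp)$ by letting $vw$ act as $y\mapsto\psi(v,y)w+\psi(w,y)v$. The weight spaces of $k_\bx$ in $\Fg$ are
\[
\Fg^{-2}=\Sym^2\ol P,\quad \Fg^{-1}=\be\ol P,\quad \Fg^{0}=P\ol P\oplus\CC\be^2,\quad \Fg^{1}=\be P,\quad \Fg^{2}=\Sym^2P .
\]
Complex conjugation exchanges $\Fg^{j}$ and $\Fg^{-j}$. The subalgebra $\Fg^0$ preserves $\Lambda_T+\CC\be$. Since $\exp(\epsilon\be^2)=u(2\epsilon\varepsilon)$, we have
\begin{equation}\label{center}
\chi_T(\be^2)=2\pi i .
\end{equation}

\begin{lem}\label{positivity}
If $b$ is a non-zero element of $\Fg^{-1}$ or of $\Fg^{-2}$, then $\chi_T([b,\bar b])>0$.
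\end{lem}

\begin{proof}
If $b=\be\bar p$ with $p\in P$, then $[b,\bar b]=\psi(\bar p,p)\,\be^2=-i|p|^2\be^2$. By \eqref{center}, $\chi_T([b,\bar b])=2\pi|p|^2$.

Now let $b=\frac12\sum b_{jk}\,\bar p_j\bar p_k$, where $(p_j)$ is an orthonormal basis of $P$ and $(b_{jk})$ is symmetric. Then $b$ kills $\ol P$ and $R$, and $b(p_j)=-i\sum_kb_{jk}\bar p_k$. So $a=[b,\bar b]$ kills $R$ and acts on $P$ as $-\bar b\,b$, with trace $-\sum|b_{jk}|^2$. In particular $e^{\epsilon a}$ preserves $\Lambda_T$. It therefore fixes $T$, and $j(e^{\epsilon a},T)=\det(e^{\epsilon a}|_{\Lambda_T})$. Hence
\[
F\bigl(e^{\epsilon a}u(T)\bigr)=e^{-4\epsilon\tr(a|_P)}\,\vartheta(T)^8,
\]
which gives $\chi_T(a)=\frac12\sum|b_{jk}|^2$.
\end{proof}

\section{Critical arcs: proof of Theorem \ref{isolated}}

Near any point of $M$ the critical set of $E$ is definable, since $E$ is real analytic. If it is not discrete, it contains a non-constant analytic arc by (O2). So it suffices to prove the first assertion of the theorem. We absorb the $c_k$ in the constant terms of the $q_k$ and assume that $c_k=1$.

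\subsection{The Zariski closure of a critical arc}
Let $\xi:I\to M$ be an analytic arc of critical points of $E$, where $I$ is an open interval. By analyticity we may shrink $I$ at will. Write $q_k(v)=B_k[(v,1)]$. The matrices $T_k=iB_k$, with blocks $\tau_k,z_k,\sigma_k$, are regular on $\bM_\CC$. They define a morphism
\[
g=(u(T_1),\dots,u(T_N)):\bM_\CC\longrightarrow G^N .
\]
We write $T_k(t)$ for $T_k(\xi(t))$, and $\Theta_k(t)=\vartheta(T_k(t))>0$.

Let $S\to\Gamma\backslash\Omega$ be the finite \'etale cover obtained by adjoining an eighth root $\eta$ of $F$. The pair $s_k(t)=\bigl(\Gamma u(T_k(t)),\Theta_k(t)\bigr)$ is a point of $S$. Let $W$ be the Zariski closure in $\bM_\CC\times S^N$ of the arc
\[
w(t)=(\xi(t),s_1(t),\dots,s_N(t)).
\]
Since the arc is analytic, $W$ is irreducible and every subarc is Zariski dense in $W$. Let $\eta_k$ and $\kappa_k$ be the pull-backs of $\eta$ and $\kappa$ by the $k$-th projection to $S$. The function $E$ has a constant value $E_0$ along $\xi$. By Zariski density,
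\begin{equation}\label{level}
\varphi+\eta_1+\dots+\eta_N=E_0\qquad\text{on }W .
\end{equation}

By Proposition \ref{algebraic},
\[
\omega=g\,(\kappa_1,\dots,\kappa_N)\,g^{-1}-dg\,g^{-1}
\]
is an algebraic $\Fg^N$-valued one-form. We replace $W$ by a smooth dense Zariski open subset on which $\omega:T_wW\to\Fg^N$ has constant rank, and we shrink $I$ so that $w(I)\subset W$.

Let $\tilde w$ be a lift of the arc $w$ to the universal cover $\tilde W$. The map $W\to(\Gamma\backslash\Omega)^N$ has a unique lift $\tilde s:\tilde W\to\Omega^N$ such that $\tilde s(\tilde w(t))=g(\xi(t))$ for all $t$. It is equivariant for a homomorphism $\pi_1(W)\to\Gamma^N$, whose image we call $\Delta$. The holomorphic map $h=\tilde s\,g^{-1}:\tilde W\to G^N$ is equivariant too, for left multiplication by $\Delta$. It satisfies
\begin{equation}\label{h}
h^{-1}dh=\omega,\qquad h(\tilde w(t))=1 .
\end{equation}

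The following lemma is the mechanism behind the Ax--Schanuel theorem of \cite{BCFN}. We include its short proof.

\begin{lem}\label{ax}
The image of $\omega:T_wW\to\Fg^N$ is a Lie subalgebra $\Fh$ which does not depend on $w\in W$. If $H\subset G^N$ is the smallest algebraic subgroup whose Lie algebra contains $\Fh$, then $\Delta\subset H$.
\end{lem}

\begin{proof}
Fix $t_0\in I$. By \eqref{h} the map $h$ has constant rank. Near $\tilde w(t_0)$ it is thus a submersion onto a submanifold of $G^N$ through $1$. Let $\Fh$ be the tangent space at $1$ of this submanifold. As $h(\tilde w(t))=1$, the image of $\omega$ at $w(t)$ is $\Fh$ for all $t$ near $t_0$. The image of $\omega$ defines a morphism from $W$ to a Grassmannian. It is constant on a Zariski dense set, hence constant.

The form $\frac12[\omega,\omega]=-d\omega$ then takes its values in $\Fh$, so $\Fh$ is a subalgebra. By \eqref{h} and the connectedness of $\tilde W$, the map $h$ takes its values in $H$. Its values on the $\pi_1(W)$-orbit of $\tilde w(t_0)$ are the elements of $\Delta$.
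\end{proof}

\subsection{Linear relations along the arc}
We now use that the arc consists of critical points.

\begin{lem}\label{relation}
For every $a=(a_1,\dots,a_N)\in\Fh$ and every $t\in I$,
\[
\sum_{k=1}^N\Theta_k(t)\,\chi_{T_k(t)}(a_k)=0 .
\]
\end{lem}

\begin{proof}
Near $\tilde w(t)$ we have $\eta_k=F\bigl(h_k\,u(T_k)\bigr)^{1/8}$, for the branch of the root which is positive at $\tilde w(t)$. Choose $X\in T_{w(t)}W$ with $\omega(X)=a$, and let $X_0$ be its projection to $T_{\xi(t)}\bM_\CC$. At $\tilde w(t)$ we have $h=1$ and $dh(X)=a$. The chain rule gives
\[
d\eta_k(X)=\Theta_k(t)\,\chi_{T_k(t)}(a_k)+d(\vartheta\circ T_k)(X_0).
\]
Differentiating \eqref{level} along $X$, we obtain
\[
0=\sum_k\Theta_k(t)\,\chi_{T_k(t)}(a_k)+d\Bigl(\varphi+\sum_k\vartheta\circ T_k\Bigr)(X_0).
\]
The function in the last term is the holomorphic extension of $E$. Its differential at $\xi(t)$ vanishes on the real tangent space $T_{\xi(t)}M$, hence on its complexification $T_{\xi(t)}\bM_\CC$.
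\end{proof}

\subsection{Triviality of the monodromy}
Let $\Phi:\tilde W\to\cX^N$ be the map induced by $\tilde s\cdot0$. It lifts the algebraic morphism $W\to\cA^N$ given by Proposition \ref{algebraic}, and
\begin{equation}\label{Phi}
\Phi(\tilde w(t))=\bigl(\tau_k(t),z_k(t)\bigr)_{1\leq k\leq N}.
\end{equation}
Let $\Delta'$ be the image of $\Delta$ in $\Gamma'^N$, and let $G_W\subset G'^N$ be the identity component of its Zariski closure. Let $\Fm\subset\Fg^N$ be the preimage of $\Lie G_W$. As $\Delta'$ consists of real points, $\Fm$ is stable under complex conjugation.

\begin{lem}\label{derived}
One has $[\Fm,\Fm]\subset\Fh$.
\end{lem}

\begin{proof}
The image of $H$ in $G'^N$ is a closed subgroup. It contains $\Delta'$ by Lemma \ref{ax}, hence it contains $G_W$. So $\Fm\subset\Lie H+\Lie Z^N$. As $Z$ is central, $[\Fm,\Fm]\subset[\Lie H,\Lie H]$. By a theorem of Chevalley \cite[Cor.~7.9]{Bo}, $[\Lie H,\Lie H]=[\Fh,\Fh]$.
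\end{proof}

The only result we need from Hodge theory is the following.

\begin{theor}[Andr\'e {\cite[\S4 and Theorem 1]{An}}]\label{andre}
Consider the variation of mixed Hodge structure attached to an algebraic family of $1$-motives over a smooth connected complex variety. At every point outside a meager subset, the identity component of the Zariski closure of the monodromy group is a normal subgroup of the Mumford--Tate group.
\end{theor}

For $\bx=(\bx_1,\dots,\bx_N)\in\cX^N$ we put $k_\bx(\zeta)=(k_{\bx_1}(\zeta),\dots,k_{\bx_N}(\zeta))$.

\begin{lem}\label{hodge}
For every $\bx\in\Phi(\tilde W)$ the circle $k_\bx$ normalizes $\Fm$.
\end{lem}

\begin{proof}
A point $(\tau,z)\in\cX$ defines the $1$-motive $[\ZZ\to\CC^n/(\tau\ZZ^n+\ZZ^n)]$, $1\mapsto z$. These $1$-motives form an algebraic family over $\cA$. The Hodge realization is the $\Gamma'$-module $V/\CC\be$. Its part of weight $-1$ is $\be^\perp/\CC\be$. Its Hodge subspace $F^0$ is the kernel of
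\[
(a,(b',b_{n+1}))\longmapsto\tau b'+zb_{n+1}-(a_1,\dots,a_n),
\]
that is, the image of $\Lambda_T$. In the notation of \S\ref{grading}, the images of $R$, $P$ and $\ol P$ are therefore the pieces of types $(0,0)$, $(0,-1)$ and $(-1,0)$ of the Deligne splitting.

Pull these families back by the $N$ maps $W\to\cA$ and take their direct sum. The monodromy group is $\Delta'$. At a point of $\tilde W$ with image $\bx$, the Mumford--Tate group contains the image of $k_\bx$ in $G'^N$, because this is the image of the unit circle of the Deligne torus. By Theorem \ref{andre}, $k_\bx$ normalizes $\Fm$ for a dense set of points of $\tilde W$. This is a closed condition, so it holds everywhere.
\end{proof}

\begin{prop}\label{constant}
The functions $\tau_k(t)$ and $z_k(t)$ are constant.
\end{prop}

\begin{proof}
Fix $t\in I$ and let $\bx=\Phi(\tilde w(t))$. By Lemma \ref{hodge}, $\Fm$ is the sum of its weight spaces $\Fm^j$, $-2\leq j\leq2$, for the circle $k_\bx$. Let $b=(b_1,\dots,b_N)$ belong to $\Fm^{-1}$ or to $\Fm^{-2}$. Then $\bar b\in\Fm$, so $[b,\bar b]\in\Fh$ by Lemma \ref{derived}. Lemma \ref{relation} gives
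\[
\sum_k\Theta_k(t)\,\chi_{T_k(t)}([b_k,\bar b_k])=0 .
\]
The numbers $\Theta_k(t)$ are positive, so $b=0$ by Lemma \ref{positivity}. Using complex conjugation we conclude that $\Fm=\Fm^0$.

It follows that $G_W$ preserves the image of $\Lambda_{T_k(t)}$ in the $k$-th copy of $V/\CC\be$, for each $k$. So its real points fix $\bx$. As $\Gamma'$ acts freely on $\cX$, the finite index subgroup $\Delta'\cap G_W$ of $\Delta'$ is trivial. As $\Gamma'$ is torsion-free, $\Delta'$ itself is trivial. Hence $\Phi$ descends to a holomorphic map $W\to\cX^N$.

Bounded holomorphic functions on $W$ are constant, and $\HH_n$ is biholomorphic to a bounded domain. So the $\HH_n$-components of $\Phi$ are constant, and $W\to\cA^N$ is a morphism to a fixed abelian variety. It extends to a smooth projective compactification $\ol W$. It is trivial on $\pi_1(W)$, which surjects onto $\pi_1(\ol W)$. So it lifts to a holomorphic map from $\ol W$ to a vector space, and is constant. Thus $\Phi$ is constant, and we conclude by \eqref{Phi}.
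\end{proof}

\subsection{The constant terms}
It remains to show that the $\sigma_k(t)$ are constant. By Proposition \ref{constant}, the point $\Gamma u(T_k(t))$ stays in one $Z$-orbit. These orbits are Zariski closed, so the $k$-th projection sends all of $W$ into this orbit. The regular functions $\tau_k$ and $z_k$ are also constant on $W$. Hence $h$ takes its values in $Z^N$. If we identify $\Lie Z$ with $\CC$ by the coordinate $\sigma$, then $\Fh\subset\CC^N$, and \eqref{F} gives
\[
\omega_k=\frac1{\pi i}\,\frac{d\eta_k}{\eta_k}-d\sigma_k .
\]

Let $a\mapsto\sum\nu_ka_k$ be a linear form vanishing on $\Fh$. Then
\[
\pi i\,d\Bigl(\sum\nu_k\sigma_k\Bigr)=\sum\nu_k\,\frac{d\eta_k}{\eta_k}\qquad\text{on }W.
\]
The right-hand side has at most simple poles on $\ol W$, whereas the differential of a rational function with a pole has a pole of order at least $2$. So $\sum\nu_k\sigma_k$ has no pole, and is constant. This proves that the vector $(\dot\sigma_k(t_0))_k$ belongs to $\Fh$ for every $t_0\in I$.

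Write $\sigma_k(t)=iy_k(t)$, where $y_k(t)$ is the real constant term of $q_k$. By Lemma \ref{relation} and \eqref{center},
\[
\sum_k\dot y_k(t_0)\,\Theta_k(t)=0\qquad\text{for all }t\in I.
\]
Since $\tau_k$ and $z_k$ are constant, $\dot\Theta_k=-\pi\dot y_k\Theta_k$. Differentiating at $t=t_0$ gives $\sum_k\dot y_k(t_0)^2\,\Theta_k(t_0)=0$. Hence $\dot y_k(t_0)=0$ for all $k$ and all $t_0$. Theorem \ref{isolated} is proved. \qed

\section{Finiteness of equilibria and of phases}

\subsection{Proof of Theorem \ref{finiteness}}
Given an $m$-periodic configuration, translate it so that $p_1=0$ and choose a basis of $L$ with Gram matrix $Y\in\FR(2)$. Represent $p_j$ by a coordinate vector $x_j\in(-1,1)^n$, with $x_1=0$. In this way every isometry class has a representative $(Y,x)$ in the open semi-algebraic set
\[
\mathcal U=\FR(2)\times(-1,1)^{n(m-1)} .
\]
Being critical does not depend on the representative. On $\mathcal U$ the energy is
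\[
E_f(Y,x)=\frac1m\sum_{j,k,l}c_l\,\Theta\bigl(\alpha_lY[\,\cdot+x_j-x_k]\bigr)-\sum_lc_l .
\]
Since $\FR(2)$ is a cone, Proposition \ref{definable} shows that this is a definable function of $(Y,x)$ and of the parameters $c_l,\alpha_l$.

For (1), let $\bM$ be the smooth variety of pairs $(Y,x)$ with $\det Y=(m/\rho)^2$, and let $M=\mathcal U\cap\bM(\RR)$. The polynomials $\alpha_1Y[\,\cdot+x_j]$, $1\leq j\leq m$, determine $(Y,x)$. By Theorem \ref{isolated} the critical set of $E_f$ on $M$ is discrete. As $(\rho,c_l,\alpha_l)$ varies, these critical sets form a definable family. By (O1) their cardinality is bounded in terms of $n$, $m$ and $\ell$.

For (2), apply the same argument to the affine space of the $x$'s, treating $Y\in\FR(2)$ as a parameter. For (3), apply it to the smooth variety of triples $(Y,x,w)$ with $w^2=\det Y\neq0$, to its open subset where $(Y,x)\in\mathcal U$ and $w>0$, and to $\varphi=\beta w/m$. \qed

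\subsection{Proof of Corollary \ref{heat}}
Choose a basis of $L$ with Gram matrix $Y\in\FR(2)$, and coordinates $x_j\in(-1,1)^n$ for the points $p_j$. On the cube $(-1,1)^n$, which covers the torus, the function is
\[
x\longmapsto\sum_j c_j\,(4\pi t_j)^{-n/2}\,\Theta\Bigl(\frac{Y[\,\cdot+x-x_j]}{4\pi t_j}\Bigr).
\]
It is definable in all the variables by Proposition \ref{definable}. Its critical points are isolated by Theorem \ref{isolated}. We conclude by (O1). \qed

\subsection{Proof of Theorem \ref{phases}}
If $L$ contains a non-zero vector of length $\delta$, then $E_f\geq c_1\sum_{k\neq0}e^{-\pi\alpha_1k^2\delta^2}$, which tends to infinity as $\delta\to0$. By Mahler's compactness criterion, ground states exist at each density. The set of triples $(\rho,Y,x)$ such that $(Y,x)\in\mathcal U$ is a ground state of density $\rho$ is definable. Its fibers over $\rho$ are non-empty, and finite by the proof of Theorem \ref{finiteness}. An analytic cell decomposition of this set gives (1).

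For (2), let $\delta(Y,x)$ be the minimal distance between two particles, equal to $0$ if two of them coincide. It is a continuous function. By Mahler's criterion it attains a maximum $\delta_*>0$ on the configurations of density $1$, at the densest $m$-periodic packings.

Let $(Y_\rho,x_\rho)\in\mathcal U$ be one of the branches, rescaled to density $1$. Put $t=\rho^{-2/n}$ and $\alpha=\min\alpha_l$. Keeping a single term of the energy shows that the ground state has energy at least
\[
C_1\exp\bigl(-\pi\alpha t\,\delta(Y_\rho,x_\rho)^2\bigr).
\]
For $t\geq1$, a fixed densest packing scaled to density $\rho$ has energy at most $C_2\exp(-\pi\alpha t\,\delta_*^2)$. The constants $C_1,C_2>0$ do not depend on $t$. Hence $\delta(Y_\rho,x_\rho)\to\delta_*$ as $\rho\to0$.

In particular the first diagonal entry $d_1$ of $Y_\rho$ is bounded below for small $\rho$. Since $Y_\rho\in\FR(2)$ and $\det Y_\rho=m^2$, the matrix $Y_\rho$ stays in a compact set of positive definite matrices. The definable curve $(Y_\rho,x_\rho)$ therefore has a limit by (O2). This limit has minimal distance $\delta_*$, so it is a densest $m$-periodic packing. \qed

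\end{document}
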